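\documentclass{article}

\usepackage[left=1.25in,right=1.25in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakL}{\mathfrak{L}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\kalg}{\mathfrak{K}_{\mathrm{alg}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\xc}[1]{\vspace{.1cm}\noindent{\em #1} }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\title{Algebraic Contact Vector Fields on $\C^{2n+1}$ are Generated by Two Complete Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

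\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{2020 Mathematics Subject Classification.} Primary 32M17; Secondary 17B66, 32Q56, 53D10, 93B05.}}

\begin{abstract}
We prove the density property for holomorphic contact vector fields, and with it a contact Anders\'en--Lempert theorem, on $\C^{2n+1}$ and on the $1$-jet space of every Stein manifold whose tangent spaces are spanned by complete fields. On $\C^{2n+1}$, and on the $1$-jet space of a complex semi-simple group, two complete fields generate all algebraic contact fields.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $Y$ be a connected Stein manifold of dimension $2n+1\geq 3$, and let $\eta$ be a holomorphic contact form on $Y$, so that $\eta\wedge(d\eta)^n$ has no zeros.
A holomorphic map between open subsets of two such manifolds is \emph{contact} if it pulls one form back to a nowhere vanishing multiple of the other.
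A holomorphic vector field is \emph{contact} if its local flow consists of contact maps, and \emph{complete} if its flow exists for all complex times.
Every holomorphic function $F$ is the \emph{Hamiltonian} of a unique contact field $K_F$, determined by $\eta(K_F)=F$.
We write $\frakK(Y)$ for the Lie algebra of contact fields, with the compact-open topology.
When $Y$ is affine and $\eta$ is algebraic, the algebraic contact fields form a dense subalgebra $\kalg(Y)$.
The Lie algebra generated by a set $S$ is denoted by $\Lie(S)$.

Our examples are the jet spaces $J^1M=T^*M\times\C$, where $M$ is a connected Stein manifold of dimension $n\geq1$. In cotangent coordinates $(q,p)$, and with $z$ the coordinate on $\C$, the contact form is
$$
\eta=dz+\sum_{j=1}^n p_j\,dq_j .
$$
For $M=\C^n$, this is the standard contact structure on $\C^{2n+1}$.

We prove two theorems. The first concerns the number of generators.

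\begin{mainthm}\label{thm:A}
Let $M$ be $\C^n$ or a connected, complex semi-simple group. Then $\kalg(J^1M)$ is generated by two complete algebraic contact fields. On $\C^{2n+1}$, one can take the fields with Hamiltonians
\begin{equation}\label{eq:W}
W_1=2z+\sum_{j=1}^n q_jp_j+\frac12\sum_{j=1}^n5^j(q_j^2+p_j^2),\qquad
W_2=\ell+\ell^2+z\ell,
\end{equation}
where $\ell=q_1+\cdots+q_n$. Over $\R$, these two fields generate all real polynomial contact fields.
\end{mainthm}

Following Varolin's definition for Lie algebras of vector fields~\cite{Varolin}, we say that $Y$ has the \emph{contact density property} if the complete contact fields generate a dense subalgebra of $\frakK(Y)$. Theorem~\ref{thm:A} gives this property for $\C^{2n+1}$. The second theorem gives it for a much larger class.

\begin{mainthm}\label{thm:B}
Let $M$ be a connected Stein manifold whose tangent spaces are spanned by complete holomorphic vector fields. Then $J^1M$ has the contact density property. If $M$ is a smooth affine variety whose tangent spaces are spanned by complete algebraic vector fields, then $\kalg(J^1M)$ is generated by finitely many complete fields.
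\end{mainthm}

Theorem~\ref{thm:B} covers all connected linear algebraic groups, tori included, their affine homogeneous spaces, and all smooth flexible affine varieties.
Some hypothesis on $M$ is needed. If every holomorphic map $\C\to M$ is constant, then all complete fields on $J^1M$ are tangent to the fibers over $M$, and the property fails.
Thus, for an open Riemann surface $M$, the property holds exactly when $M$ is $\C$ or $\C^*$. In higher dimensions we do not know a necessary and sufficient condition.

The four Cartan series of simple infinite-dimensional Lie algebras consist of all vector fields, the divergence-free fields, the Hamiltonian fields, and the contact fields.
On complex Euclidean spaces of dimension at least two, the density property was proved for the first three by Anders\'en and Lempert~\cite{AL}, Anders\'en~\cite{Andersen}, and Forstneri\v{c}~\cite{Forstneric96}, respectively.
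To the best of our knowledge, the contact case has remained open, and no Stein contact manifold was known to have the property.
We refer to~\cite{AFL} for holomorphic contact geometry and to~\cite{FK} for a survey of Anders\'en--Lempert theory.
The contact case does not reduce to the Hamiltonian one: lifts of Hamiltonian fields, together with dilations, generate only Hamiltonians of the form $F(q,p)+cz$.

The closest earlier result is that of Huang and Kutzschebauch~\cite{HK}. They prove the Hamiltonian density property of $T^*M$ under a spanning hypothesis like ours, in a form that keeps track of a real structure.
Concerning the number of generators, Andrist~\cite{Andrist} showed that three complete fields generate all polynomial fields on $\C^d$, $d\geq2$, and Beldiev and Pogudin~\cite{BP} lowered this number to two.
Jiang and Chen obtained three complete generators for all algebraic fields on a semi-simple matrix group~\cite{JC}, and two on a compact homogeneous space~\cite{JC2}.

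Our proof adapts the two-stage scheme of~\cite{JC}. There, one first shows that the fields of degree one in the matrix coefficients generate all the others. One then recovers this finite-dimensional space from a few complete fields, one of which is a cyclic vector under a semi-simple algebra of symmetries.
The degree-one fields of~\cite{JC} are functions times invariant fields, and multiplication by a function destroys the contact condition.
We replace them by the Hamiltonians $zf$, with $f$ a function on $M$. Their flows
$$
(q,p,z)\longmapsto\bigl(q,\ e^{tf}(p-tz\,df),\ e^{tf}z\bigr)
$$
are classical point transformations, defined for all $t\in\C$, and bracketing with $zf$ multiplies functions on $M$ by $-f$.
We also use two older ideas: locating a module inside the generated Lie algebra, due to Kaliman and Kutzschebauch~\cite{KK}, and separating weight components with one generic element, due to Kuranishi~\cite{Kuranishi}.

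We turn to consequences for contact automorphisms. An open set $\Omega\subseteq Y$ is \emph{Runge} if $\calO(Y)$ restricts to a dense subspace of $\calO(\Omega)$. A \emph{contact embedding} is an injective contact map.

\begin{maincor}\label{cor:C}
Let $S$ be a set of complete contact fields on $Y$ with $\Lie(S)$ dense in $\frakK(Y)$, and let $\mathcal W$ be the group generated by their flows.
\begin{enumerate}
\item Let $\Omega\subseteq Y$ be open, and let $\Psi_t:\Omega\to Y$, $t\in[0,1]$, be a smooth isotopy of contact embeddings with Runge images, starting at the inclusion. Then $\Psi_1$ is a locally uniform limit of elements of $\mathcal W$.
\item Every point of $Y$ lies in the image of a contact embedding of the standard $\C^{2n+1}$.
\end{enumerate}
\end{maincor}

Item~1 is the contact version of the theorem of Anders\'en--Lempert and Forstneri\v{c}--Rosay~\cite{AL,FR}. Unlike its volume-preserving and symplectic versions, it needs no cohomological condition on $\Omega$.
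Item~2, applied to $J^1\C^*\subset\C^3$, gives a copy of the standard contact $\C^3$ inside $\C^3$ that omits a complex plane.

Let $\delta_t(q,p,z):=(tq,tp,t^2z)$. We call a nonempty open set $\Omega\subseteq\C^{2n+1}$ \emph{balanced} if $\delta_t\Omega\subseteq\Omega$ for all complex $t$ with $|t|\leq1$.

\begin{maincor}\label{cor:D}
Let $\mathcal W$ be the group generated by the flows of the two fields in~\eqref{eq:W}.
\begin{enumerate}
\item Every contact embedding of a balanced open set into $\C^{2n+1}$ with Runge image is a locally uniform limit of elements of $\mathcal W$. In particular, $\mathcal W$ is dense in the group of all holomorphic contact automorphisms of $\C^{2n+1}$.
\item The subgroup generated by the real-time flows is dense, in the compact-open $\mathrm C^\infty$-topology, in the group of smooth contact diffeomorphisms of $\R^{2n+1}$ that are contact isotopic to the identity.
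\end{enumerate}
\end{maincor}

In control-theoretic terms, item~2 says that the two-input system $\dot x=u_1K_{W_1}(x)+u_2K_{W_2}(x)$ is approximately controllable on that group.

Section~\ref{sec:low} finds a generating set of Hamiltonians of low degree. Section~\ref{sec:two} compresses it into two complete fields. Section~\ref{sec:proofs} proves the statements above. The Appendix shows that the algebraic statement fails when the Reeb flow is a $\C^*$-action, as it is on $\mathrm{SL}_2(\C)$.

\xc{Notation:}
Let $A$ be the ring of functions on $M$, and let $S^k$ be the $A$-module of functions on $T^*M$ that are homogeneous polynomials of degree $k$ on the fibers. These functions are holomorphic or regular according to the setting. Thus, $S^0=A$, and $S^k$ is the module of sections of $\operatorname{Sym}^kTM$.
A vector field $V$ on $M$ corresponds to $p_V\in S^1$, where $p_V(q,p):=p(V(q))$. We write $V^jf$ for the $j$th derivative of $f$ along $V$.
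The Poisson bracket is $\{F,G\}:=\sum_j(F_{p_j}G_{q_j}-F_{q_j}G_{p_j})$, so $\{p_V,f\}=Vf$ and $\{p_U,p_V\}=p_{[U,V]}$.

With $E:=\sum_jp_j\partial_{p_j}$, the contact field of $F$ on $J^1M$ is
\begin{equation}\label{eq:field}
K_F=\sum_jF_{p_j}\partial_{q_j}+\sum_j(p_jF_z-F_{q_j})\partial_{p_j}+(F-EF)\partial_z .
\end{equation}
The Lie derivative of $\eta$ along $K_F$ is $F_z\eta$. Hence $[K_F,K_G]=K_{[F,G]}$, where
$$
[F,G]:=K_FG-F_zG=\{F,G\}+(F-EF)G_z-F_z(G-EG).
$$
From now on we identify contact fields with their Hamiltonians. For $\phi\in S^k$, $\psi\in S^l$, and $f,g\in A$,
\begin{align}
[z^a\phi,z^b\psi]&=z^{a+b}\{\phi,\psi\}+\bigl(b(1-k)-a(1-l)\bigr)z^{a+b-1}\phi\psi,\label{eq:bracket}\\
[fp_V^k,gp_V^l]&=(kf\,Vg-lg\,Vf)\,p_V^{k+l-1}.\label{eq:line}
\end{align}

\section{Lie algebra generated by low-degree Hamiltonians}\label{sec:low}

We treat two settings at once.
In the \emph{algebraic setting}, $M$ is a smooth irreducible affine variety, all objects are regular, and $\mathcal F\subseteq A$ generates $A$ as a unital algebra.
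In the \emph{Stein setting}, all objects are holomorphic, and $\mathcal F$ generates a dense unital subalgebra of $A$.
In both, $\mathcal V$ is a set of vector fields that spans every tangent space of $M$. Completeness plays no role in this section.

\begin{theorem}\label{thm:low}
Let $\frakL$ be a Lie algebra of Hamiltonians on $J^1M$, assumed closed in the Stein setting. Suppose that $\frakL$ contains
$$
1,\qquad zf\quad(f\in\mathcal F),\qquad p_V^2\quad(V\in\mathcal V).
$$
Then $\frakL$ contains every Hamiltonian.
\end{theorem}

The spaces $z^aS^k$ span the regular functions on $J^1M$ in the algebraic setting. By Taylor expansion along the fibers, they span a dense subspace in the Stein setting. So it suffices to show that $z^aS^k\subseteq\frakL$ for all $a,k\geq0$.
We will use freely that global functions and global vector fields realize every finite jet at a point. We begin with two standard facts.

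\begin{lemma}\label{lem:span}
Let $N\subseteq S^k$ be an $A$-submodule whose values span every fiber of $\operatorname{Sym}^kTM$. Then $N=S^k$ in the algebraic setting, and $N$ is dense in $S^k$ in the Stein setting.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $N$ generates every stalk, which settles the algebraic case.
In the Stein case, let $C\subset M$ be compact and holomorphically convex. Finitely many elements of $N$ generate the stalks over a Stein neighborhood of $C$.
By Cartan's Theorem~B, any section is a combination of these elements with coefficients holomorphic on that neighborhood. The Oka--Weil theorem approximates the coefficients on $C$ by elements of $A$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $N\subseteq S^k$ be a nonzero subspace with $\{S^1,N\}\subseteq N$. Then the values of $N$ span every fiber of $\operatorname{Sym}^kTM$.
\end{lemma}

\begin{proof}
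Fix $x\in M$. Since $M$ is connected, a nonzero $\phi\in N$ vanishes at $x$ to a finite order $r$. Suppose that $r>0$. In local coordinates, for $U=\sum_ju_j\partial_{q_j}$,
$$
\{p_U,\phi\}=\sum_ju_j\phi_{q_j}-\sum_j(p_U)_{q_j}\phi_{p_j}.
$$
The second sum vanishes to order at least $r$. For a suitable value $U(x)$, the first vanishes to order exactly $r-1$. Repeating this step, we find an element of $N$ that is nonzero at $x$.

The fields $U$ that vanish at $x$ have arbitrary linear parts there. They act on the values at $x$ through the natural representation of $\mathfrak{gl}(T_xM)$ on $\operatorname{Sym}^kT_xM$. This representation is irreducible, so the values of $N$ fill the fiber.
\end{proof}

We first obtain the functions and the vector fields on $M$.

\begin{proposition}\label{prop:one}
The algebra $\frakL$ contains $A$, $S^1$, and $zA$.
\end{proposition}

\begin{proof}
By~\eqref{eq:bracket}, $[g,zf]=fg$ for $f,g\in A$. Starting from $g=1$, we obtain all monomials in the elements of $\mathcal F$. Hence $A\subseteq\frakL$.

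Fix $V\in\mathcal V$, and let $N_V:=\{a\in A\mid ap_V\in\frakL\}$. Since $[p_V^2,f]=2(Vf)p_V$, the space $N_V$ contains $Vf$ for every $f\in A$.
Take $a=Vf$ and $b=Vg$, with $f,g\in A$. By~\eqref{eq:line}, $a\,Vb-b\,Va\in N_V$. Also, $a\,Vb+b\,Va=V(ab)\in N_V$. Therefore $a\,Vb=(Vf)(V^2g)\in N_V$, and
$$
f\,V^3g=V(f\,V^2g)-(Vf)(V^2g)\in N_V .
$$
Thus, $\frakL$ contains the $A$-module generated by the elements $(V^3g)p_V$, for $V\in\mathcal V$ and $g\in A$.
At any point where $V\neq0$, some $g$ has $V^3g\neq0$. So this module spans every tangent space, and $S^1\subseteq\frakL$ by Lemma~\ref{lem:span}.

Finally, $[p_U,zf]=z\,Uf$ for every vector field $U$ and every $f\in\mathcal F$. The functions $Uf$ span an ideal of $A$. It has no common zero, because the differentials of the elements of $\mathcal F$ span every cotangent space. Lemma~\ref{lem:span} gives $zA\subseteq\frakL$.
\end{proof}

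Next, we raise the degree in the momenta. Up to this point the Hamiltonians $zf$ are needed only to produce $A$, and the following conclusion is the Hamiltonian density property of $T^*M$ (cf.~\cite{HK}), in a form that uses only the squares $p_V^2$.

\begin{proposition}\label{prop:two}
The algebra $\frakL$ contains $S^k$ for every $k\geq0$.
\end{proposition}

\begin{proof}
Let $k\geq2$, and assume that $S^{k-1}\subseteq\frakL$. Fix a nonzero $V\in\mathcal V$. By~\eqref{eq:line},
$$
[p_V^2,gp_V^{k-1}]=2(Vg)p_V^k,
$$
so $(Vg)p_V^k\in\frakL$ for every $g\in A$. For $a=Vg$ and any $f\in A$,
$$
[fp_V,ap_V^k]=(f\,Va-ka\,Vf)p_V^k=(k+1)f(V^2g)p_V^k-k\,V(af)\,p_V^k .
$$
The left-hand side and the last term lie in $\frakL$. Hence the $A$-module
$$
N:=\{\phi\in S^k\mid A\phi\subseteq\frakL\}
$$
contains $(V^2g)p_V^k$ for every $g$, and so it is nonzero. It is stable under $S^1$, because
$f\{p_U,\phi\}=\{p_U,f\phi\}-(Uf)\phi$.
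Lemmas~\ref{lem:invariant} and~\ref{lem:span} now give $S^k\subseteq\frakL$.
\end{proof}

It remains to raise the degree in $z$.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We show by induction on $a$ that $z^aS^k\subseteq\frakL$ for all $k$. The case $a=0$ is Proposition~\ref{prop:two}. Assume the claim for $a$. For $f\in A$ and $\psi\in S^{k+1}$, formula~\eqref{eq:bracket} reads
$$
[zf,z^a\psi]=z^{a+1}\{f,\psi\}+(a+k)z^af\psi .
$$
The left-hand side lies in $\frakL$ by Proposition~\ref{prop:one} and the induction hypothesis, and so does the last term. Hence $z^{a+1}\{f,\psi\}\in\frakL$.

The elements $\{f,\psi\}$ span an $A$-submodule of $S^k$, since $\{f,g\psi\}=g\{f,\psi\}$. On each fiber of $T^*M$, the function $\{f,\psi\}$ is the derivative of $\psi$ in the direction $-df$. Such derivatives span all homogeneous polynomials of degree $k$. By Lemma~\ref{lem:span}, $z^{a+1}S^k\subseteq\frakL$.
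\end{proof}

\section{The two complete generators}\label{sec:two}

We will separate the components of a generator by the following elementary fact: a subspace stable under a diagonalizable operator contains the eigencomponents of each of its elements. Completeness will come from the next lemma.

\begin{lemma}\label{lem:complete}
Let $U$ and $V$ be commuting complete vector fields on $M$, let $f,g\in A$ satisfy $Vf=Vg=0$, and let $\varphi$ be a polynomial. Then
$$
F:=\varphi(p_V)+p_U+zf+g
$$
is complete. In particular, $p_V^2$ is complete, and $zf+g$ is complete for all $f,g\in A$.
\end{lemma}

\begin{proof}
By~\eqref{eq:bracket}, $[F,p_V]=0$. Hence $K_Fp_V=F_zp_V=fp_V$. By~\eqref{eq:field},
\begin{equation}\label{eq:split}
K_F=\varphi'(p_V)K_{p_V}+K_{p_U+zf+g}+\bigl(\varphi(p_V)-p_V\varphi'(p_V)\bigr)\partial_z .
\end{equation}
The fields $K_{p_V}$, $K_{p_U+zf+g}$, and $\partial_z$ project to the fields $V$, $U$, and $0$ on $M$. Their $(p,z)$-components are affine functions of $(p,z)$.

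Consider a germ of an integral curve of $K_F$ at $t=0$. Let $q(t)$ be its projection to $M$, and let $v(t)$ be the value of $p_V$ along it. Since $U$ and $V$ commute,
$$
q(t)=e^{s(t)V}e^{tU}q(0),\qquad\mbox{where } s(t):=\int_0^t\varphi'(v(\tau))\,d\tau .
$$
Since $Vf=0$, the function $f(q(t))=f(e^{tU}q(0))$ is entire. From $\dot v=f(q)v$, we see that $v$ is entire, and then so are $s$ and $q$.

Substitute $v(t)$ for $p_V$ in the scalar coefficients of~\eqref{eq:split}. The fiber component of the curve then solves an inhomogeneous linear equation with entire coefficients in the vector bundle $q^*J^1M$ over $\C$. It therefore extends to all of $\C$. By the identity theorem, the extension is an integral curve of $K_F$.
\end{proof}

\subsection{The generators for affine space}

Let $M=\C^n$, and let $P_k$ be the space of homogeneous polynomials of degree $k$ in $(q,p)$. The first Hamiltonian in~\eqref{eq:W} is $W_1=D+Q$, where
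$$
D:=2z+\sum_jq_jp_j,\qquad Q:=\frac12\sum_j5^j(q_j^2+p_j^2).
$$
The flow of $D$ at time $t$ is the dilation $\delta_{e^t}$.

\begin{theorem}\label{thm:affine}
The Hamiltonians $W_1$ and $W_2$ in~\eqref{eq:W} are complete, and they generate the Lie algebra $\C[q,p,z]$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:complete} shows that $W_2$ is complete. The equations of $K_{W_1}$ are
$$
\dot q_j=q_j+5^jp_j,\qquad \dot p_j=p_j-5^jq_j,\qquad \dot z=2z+\frac12\sum_j5^j(q_j^2-p_j^2),
$$
and their solutions are entire.

Let $\frakL:=\Lie\{W_1,W_2\}$ and $u_j^\pm:=q_j\mp\mathrm ip_j$. We have $\ad_D=K_D-2$, so $D$ commutes with $P_2$. Each element of $P_2$ therefore acts as a derivation that annihilates $D$. In particular, $\ad_Q$ is such a derivation, and it multiplies $u_j^\pm$ by $\pm5^j\mathrm i$.
The monomials $D^c\prod_j(u_j^+)^{a_j}(u_j^-)^{b_j}$ form a basis of $\C[q,p,z]$. They are eigenvectors of $\ad_{W_1}$, with eigenvalues
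$$
(2c+|a|+|b|-2)+\mathrm i\sum_j(a_j-b_j)5^j .
$$
The eigenvalues occurring in $\ell$, $\ell^2$, and $z\ell$ have real parts $-1$, $0$, and $1$, respectively. Hence these three Hamiltonians, and all their eigencomponents, belong to $\frakL$.

Since $\ell=\frac12\sum_j(u_j^++u_j^-)$, we obtain every $u_j^\pm$. Thus $P_1\subseteq\frakL$, and $1=[p_1,q_1]\in\frakL$.
Every quadratic monomial in the $u_j^\pm$ occurs in $\ell^2$. For such a monomial $|a_j-b_j|\leq2$, so the eigenvalue determines $a-b$, and $a-b$ determines the monomial unless $a=b$.
Hence $\frakL$ contains all quadratic monomials except possibly the $u_j^+u_j^-$. These are nonzero multiples of $[(u_j^+)^2,(u_j^-)^2]$, so $P_2\subseteq\frakL$.

The Lie algebra $P_2\cong\mathfrak{sp}_{2n}(\C)$ acts irreducibly on $DP_1$ and on $P_3$, and these two modules have different dimensions. The element
$$
z\ell=\frac12D\ell-\frac12\Bigl(\sum_jq_jp_j\Bigr)\ell
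$$
has a nonzero component in each of them. It is therefore a cyclic vector of $DP_1\oplus P_3$, and this space lies in $\frakL$. In particular, $zq_j\in\frakL$ for every $j$.

We have shown that $\frakL$ contains $1$, the $zq_j$, and the $p_j^2$. Theorem~\ref{thm:low} completes the proof.
\end{proof}

\subsection{The generators for semi-simple groups}

Let $M=G$ be a connected, complex semi-simple group. Let $\frakg$ be its Lie algebra, $\frakh$ a Cartan subalgebra, $\Delta$ the root system, and $\rho$ half the sum of the positive roots.
For $X\in\frakg$, let $L_X(x):=xX$ and $R_X(x):=Xx$, and let $p^L_X$ and $p^R_X$ be the corresponding elements of $S^1$. These elements span a Lie algebra $\mathfrak s\cong\frakg\oplus\frakg$. We make three choices.

\xc{A representation.}
Choose a faithful representation $\bigoplus_j\mathbb V_j$ of $G$ whose irreducible summands have pairwise distinct highest weights $\lambda_j\notin\Delta\cup\{0\}$.
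To obtain one, take any faithful representation, delete repeated summands, and add $4\rho$ to each highest weight. The new weights are at least $4$ on every simple coroot, so they are neither roots nor zero, and the kernel is central. The center acts by the same characters as before, since $4\rho$ lies in the root lattice. So the kernel is trivial.

Let $\Phi_j$ be the space of matrix coefficients of $\mathbb V_j$. It is an irreducible $\mathfrak s$-module. Since $G$ is a closed subgroup of $\mathrm{SL}(\bigoplus_j\mathbb V_j)$, the spaces $\Phi_j$ generate the algebra $A$.

\xc{A nilpotent element.}
The regular nilpotent orbit in $\frakg$ is an irreducible variety that spans $\frakg$. So it is not contained in a finite union of hyperplanes. Choose $X$ in this orbit with all root components $X_\alpha$, $\alpha\in\Delta$, nonzero.
Pick nonzero vectors $v_j\in\mathbb V_j$ with $Xv_j=0$, and nonzero lowest weight vectors $\xi_j\in\mathbb V_j^*$. Define
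$$
f_j(x):=\xi_j(xv_j),\qquad f:=\sum_jf_j .
$$
Then $f_j\neq0$, $L_Xf_j=0$, and $R_Hf_j=\lambda_j(H)f_j$ for $H\in\frakh$.

\xc{A generic semi-simple element.}
By~\eqref{eq:bracket}, $\ad_z$ acts on $z^aS^k$ as the scalar $a+k-1$. The commuting Hamiltonians $z$, $p^L_H$, and $p^R_{H'}$, for $H,H'\in\frakh$, are simultaneously diagonalizable on the regular functions on $J^1G$. Their joint weights are triples $(d,\mu,\nu)$, with $d$ an integer and $\mu,\nu$ in the weight lattice.
Choose $H$ and $H'$ so that $(d,\mu,\nu)\mapsto d+\mu(H)+\nu(H')$ is injective on such triples. This holds when $1$ and the values of the fundamental weights at $H$ and $H'$ are linearly independent over $\mathbb Q$.

\vspace{.1cm}
With these choices, let
\begin{equation}\label{eq:WG}
W_1:=z+p^L_H+p^R_{H'},\qquad W_2:=1+p^L_X+p^R_X+zf+(p^L_X)^2 .
\end{equation}

\begin{theorem}\label{thm:group}
The Hamiltonians in~\eqref{eq:WG} are complete, and they generate $\kalg(J^1G)$.
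\end{theorem}

\begin{proof}
Both are complete by Lemma~\ref{lem:complete}. For $W_1$, take $V=0$ and $U=L_H+R_{H'}$. For $W_2$, take $V=L_X$, $U=R_X$, and $\varphi(v)=v+v^2$.

Let $\frakL:=\Lie\{W_1,W_2\}$. By the choice of $H$ and $H'$, it contains every joint weight component of $W_2$. The components with $d=-1$ sum to $1$, and those with $d=1$ sum to $(p^L_X)^2$.
Among the terms with $d=0$, the Hamiltonian $zf_j$ has $\nu=\lambda_j$, whereas the components of $p^L_X+p^R_X$ have $\nu\in\Delta\cup\{0\}$. So each $zf_j$ belongs to $\frakL$.
The same is true of $p^L_{X_\alpha}$ and $p^R_{X_\alpha}$, which are the components of weights $(0,\alpha,0)$ and $(0,0,-\alpha)$.

The root vectors generate $\mathfrak s$, so $\frakL$ is an $\mathfrak s$-module. By irreducibility, $z\Phi_j\subseteq\frakL$ for every $j$.
The intersection of $\frakL$ with the finite-dimensional space spanned by the products $p^L_{Z}p^L_{Z'}$, for $Z,Z'\in\frakg$, is $\frakg$-stable. It is therefore stable under the adjoint action of $G$, and it contains $(p^L_Z)^2$ for every $Z$ conjugate to $X$.
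The corresponding fields $L_Z$ span every tangent space of $G$. Now apply Theorem~\ref{thm:low}, with $\mathcal F=\bigcup_j\Phi_j$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

The complex statements of Theorem~\ref{thm:A} are Theorems~\ref{thm:affine} and~\ref{thm:group}. The real Lie algebra generated by~\eqref{eq:W} lies in $\R[q,p,z]$, and its complex span is $\C[q,p,z]$. Hence it equals $\R[q,p,z]$.

For Theorem~\ref{thm:B} in the Stein case, let $\frakL$ be the closure of the Lie algebra generated by the complete contact fields. By Lemma~\ref{lem:complete}, it contains $1$, $zA$, and $p_V^2$ for every complete field $V$ on $M$. Theorem~\ref{thm:low} gives $\frakL=\frakK(J^1M)$.

In the affine case, choose generators $f_1,\ldots,f_r$ of $A$. The Zariski topology is noetherian, so finitely many complete algebraic fields $V_1,\ldots,V_s$ span every tangent space. The complete Hamiltonians $1$, $zf_i$, and $p_{V_j}^2$ generate $\kalg(J^1M)$ by Theorem~\ref{thm:low}.
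\hfill\qed

\subsection{Proof of Corollary~\ref{cor:C}}

We pass from fields to flows by the following standard result; see~\cite[Section~4.8]{Book} and~\cite[Section~2]{Varolin}.

\begin{theorem}\label{thm:flows}
Let $S$ be a set of holomorphic vector fields on a complex manifold whose flows exist for all real times. Let $U$ belong to the real Lie algebra generated by $S$, and let $C$ be a compact set on which the flow $e^{tU}$ exists for $t\in[0,T]$. Then, on a neighborhood of $C$, the map $e^{TU}$ is a uniform limit of finite compositions of real-time flows of elements of $S$.
\end{theorem}

Applying it to all complex multiples of the elements of $S$ gives the same statement for complex Lie algebras and complex times.

\subsubsection{Approximation of isotopies}\label{sssec:isotopy}

We argue as in~\cite{FR}. The field $U_t:=\partial_t\Psi_t\circ\Psi_t^{-1}$ is a holomorphic contact field on $\Psi_t(\Omega)$. Hence $U_t=K_{F_t}$, with $F_t:=\eta(U_t)\in\calO(\Psi_t(\Omega))$.

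Fix compact sets $C\subset C'\subset\Omega$, with $C$ in the interior of $C'$. For an integer $N$, replace $U_t$ on the interval $[j/N,(j+1)/N]$ by $U_{j/N}$, for $j=0,\ldots,N-1$.
By continuous dependence on the vector field, for large $N$ the trajectories starting in $C$ exist up to time $1$ and stay in $\Psi_{j/N}(C')$ during the $j$th interval. Moreover, their time-one map tends to $\Psi_1$ uniformly on $C$ as $N\to\infty$.

Fix a large $N$. By the Runge hypothesis and the density of $\Lie(S)$, each $F_{j/N}$ is a uniform limit of elements of $\Lie(S)$ on a neighborhood of $\Psi_{j/N}(C')$. By Cauchy's estimates, the corresponding contact fields converge as well.
So $\Psi_1$ is approximated on $C$ by a composition of $N$ flows of elements of $\Lie(S)$. Applying Theorem~\ref{thm:flows} to each factor proves item~1.

\subsubsection{Entire Darboux charts}

Every balanced open set is Runge in $\C^{2n+1}$. Indeed, on such a set the expansion of a holomorphic function into $\delta_t$-homogeneous polynomials converges locally uniformly. Let $B_r$ be the image of the open unit polydisc under $\delta_r$. These sets are balanced.

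Let $y\in Y$. By the holomorphic Darboux theorem (see~\cite[Appendix]{AFL}), there is a contact embedding $\phi$ of a neighborhood of $0$ with $\phi(0)=y$.
Choose global functions on $Y$ that form coordinates near $y$. In these coordinates, the $\phi$-image of a small round ball is convex, so this image is Runge in $Y$. Consequently, $\phi(B_r)$ is Runge in $Y$ for small $r$.

Now let $\phi:B_r\to Y$ be any contact embedding with Runge image. The maps $\phi\circ\delta_s\circ\phi^{-1}$, for $s\in[1,2]$, form an isotopy of $\phi(B_{r/2})$ with Runge images $\phi(B_{sr/2})$. By item~1, its endpoint is a limit of elements $g\in\mathcal W$.
The maps
$$
g\circ\phi\circ\delta_{1/2}:B_{2r}\to Y
$$
are contact embeddings with Runge images, and they converge to $\phi$ locally uniformly on $B_r$.

Iterate this step with summable errors, measured in a closed embedding of $Y$ into a Euclidean space. We obtain a sequence of contact embeddings converging locally uniformly to a holomorphic map $\C^{2n+1}\to Y$.
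If the errors are small enough, the limit is locally biholomorphic at $0$ and its image contains $y$. By Hurwitz's theorem it is injective, and it is contact as a limit of contact maps. This proves item~2.
\hfill\qed

\subsection{Proof of Corollary~\ref{cor:D}}

\subsubsection{The complex case}

By Theorems~\ref{thm:affine} and~\ref{thm:flows}, the flow of every complete polynomial Hamiltonian lies in the closure $\overline{\mathcal W}$.
Let $\Psi:\Omega\to\C^{2n+1}$ be a contact embedding of a balanced set with Runge image, and write $\Psi^*\eta=c\,\eta$. The flows of $1$, $q_j$, and $p_j$ generate a transitive group, so we may assume that $\Psi(0)=0$.

The $z$-component of $\Psi$ then has differential $c(0)\,dz$ at the origin. Therefore,
$$
\Psi_t:=\delta_{1/t}\circ\Psi\circ\delta_t
$$
extends holomorphically across $t=0$, and $\Psi_t^*\eta=(c\circ\delta_t)\eta$. With $x=(q,p)$, the map at $t=0$ has the form
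$$
\Psi_0(x,z)=\bigl(\Lambda x,\ c(0)z+b(x)\bigr),
$$
where $b\in P_2$ and $\Lambda$ is a linear map that multiplies $d\eta$ by $c(0)\neq0$.

The flows of $P_2$ induce the whole connected group $\mathrm{Sp}_{2n}(\C)$ on the variables $x$. After composing $\Psi_0$ with such flows and with a dilation, we get a map $(x,z)\mapsto(x,z+b'(x))$, with $b'\in P_2$, that preserves $\eta$. This forces $b'=0$. Hence $\Psi_0\in\overline{\mathcal W}$.

For $t\in(0,1]$, the set $\delta_t\Omega$ is balanced, so $\Psi(\delta_t\Omega)$ is Runge in $\Psi(\Omega)$ and hence in $\C^{2n+1}$. It follows that $\Psi_t(\Omega)$ is Runge. The set $\Psi_0(\Omega)$ is Runge too, since $\Psi_0$ is an automorphism.
Item~1 of Corollary~\ref{cor:C}, applied to $\Psi_t\circ\Psi_0^{-1}$ on $\Psi_0(\Omega)$, shows that $\Psi$ is a limit of elements of $\mathcal W$.

\subsubsection{The real case}

Let $\Psi_t$ be a smooth contact isotopy of $\R^{2n+1}$ starting at the identity, with Hamiltonians $F_t$. Fix a closed ball $C$ and an integer $r$.
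Freeze time as in Section~\ref{sssec:isotopy}. Then approximate each $F_{j/N}$ by a real polynomial, in the $\mathrm C^{r+2}$-norm on a large ball containing all the trajectories involved. This approximates $\Psi_1$ in $\mathrm C^r(C)$ by a composition of flows of real polynomial contact fields.

By Theorem~\ref{thm:A}, these fields lie in the real Lie algebra generated by $W_1$ and $W_2$. Apply Theorem~\ref{thm:flows} to them on $\C^{2n+1}$, with real times. The resulting convergence is uniform on complex neighborhoods, so it holds in $\mathrm C^r$ on the real compact sets.
\hfill\qed

\section*{Appendix}

On a jet space, the Reeb field $K_1=\partial_z$ generates an action of $\C$. We show that the algebraic conclusion of Theorem~\ref{thm:B} fails when the Reeb flow is instead an algebraic action of $\C^*$.
Examples are $\C^{2n}\times\C^*$ with the form $dw/w+\sum_jp_j\,dq_j$, and $\mathrm{SL}_2(\C)$ with the form $\operatorname{tr}(Hx^{-1}dx)$, where $H=\operatorname{diag}(1,-1)$.
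In the second example, complete fields generate all algebraic vector fields, by~\cite{KK} or~\cite{JC}, but complete contact fields do not generate all algebraic contact fields.
The argument is algebraic, and it leaves open whether these examples have the holomorphic contact density property.

\begin{proposition}
Let $Y$ be a smooth irreducible affine variety with an algebraic contact form $\eta$. Suppose that the Reeb field $K_1$ is a constant multiple of the generator of an algebraic $\C^*$-action $\sigma$. Then every complete algebraic contact field has a $\sigma$-invariant Hamiltonian. In particular, such fields generate a proper subalgebra of $\kalg(Y)$.
\end{proposition}

\begin{proof}
Let $F$ be a complete regular Hamiltonian. Write $F=\sum_kF_k$, a finite sum with $F_k\circ\sigma_w=w^kF_k$. Then $K_1F_k=\kappa kF_k$ for a constant $\kappa\neq0$.
Suppose that $F$ is not invariant. After inverting the action if necessary, the largest $m$ with $F_m\neq0$ is positive.

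For $s\in\C$, let $F^s:=\sum_ks^{m-k}F_k$, so that $F^0=F_m$. For $s\neq0$, we have $F^s=s^mF\circ\sigma_{1/s}$. Since $\sigma$ preserves $\eta$, this Hamiltonian is complete.

Embed $Y$ as a closed subvariety of $\C^N$, and fix $y\in Y$ with $F_m(y)\neq0$. The flow $\gamma(s,t)$ of $K_{F^s}$ starting at $y$ is holomorphic on $\C^*\times\C$ and near $(0,0)$.
In its Laurent expansion in $s$, the coefficients of the negative powers are entire functions of $t$ that vanish for small $t$. Hence they vanish identically, and $\gamma$ extends to a holomorphic map $\C\times\C\to Y$.

For every Hamiltonian $G$, the Lie derivative of $\eta$ along $K_G$ is $(K_1G)\eta$. Evaluating this identity on $K_G$ gives $K_GG=G\,K_1G$. So the entire function $h(t):=F_m(\gamma(0,t))$ satisfies
$$
\dot h=\kappa m\,h^2,\qquad h(0)\neq0 .
$$
Such a solution has a pole, which is a contradiction.

Finally, the invariant Hamiltonians form a Lie subalgebra. It is proper because the action is nontrivial.
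\end{proof}

\end{document}
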